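\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF_A}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}

\title[Anisotropic Riesz interactions with a physical confinement]{Anisotropic Riesz interactions with a physical confinement: rigidity of ellipsoids and the sub-Coulombic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mora, Rondi, Scardia and Tolotti proved that, for $d-2\le s<d$, the minimizer of an anisotropic Riesz energy of exponent $s$ on an ellipsoid of $\R^d$ does not depend on the anisotropy. We turn this into a characterization, valid for every $0<s<d$: the minimizer on a compact set is independent of the anisotropy if and only if the set is essentially an ellipsoid of dimension $n$ with $s<n\le s+2$. For $s>2$ the compact set is arbitrary; for $s\le 2$ a mild thickness condition is assumed. For $s<d-2$ we find all the anisotropies that preserve the isotropic minimizer on a ball. We also show that, for every $s<d-2$, a smooth anisotropy with positive Fourier transform can move mass from the boundary of an ellipsoid into its interior.
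\end{abstract}

\maketitle

\section{Introduction}

When many particles repel each other inside a container, their equilibrium distribution is shaped by the walls and by the law of repulsion. If that law depends on the direction, as it does for defects in a crystal, one expects the equilibrium to depend on it too. In this paper we determine when it does not.

Let $d\ge2$ and $0<s<d$. We consider kernels and energies of the form
\begin{equation}\label{eq:W}
W(x)=|x|^{-s}\,\Phi(x/|x|),\qquad I_W(\mu)=\iint W(x-y)\,d\mu(x)\,d\mu(y),
\end{equation}
with $W(0)=+\infty$. Unless otherwise stated, $\Phi$ is continuous, even and strictly positive on $\sph^{d-1}$, and $\widehat W(\xi)=|\xi|^{s-d}\Psi(\xi/|\xi|)$ with $\Psi$ continuous. We call $W$ \emph{admissible} if $\Psi\ge0$. A Borel set has \emph{positive capacity} if it carries a probability measure of finite energy. If $K$ is compact with positive capacity and $W$ is admissible, then $I_W$ has a unique minimizer $\mu_W^K$ in the set $\prob(K)$ of probability measures on $K$.

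Let $B^n$ be the closed unit ball of $\R^n$. For $s<n\le s+2$ define the probability measure
\[
\mu_{s,n}=\begin{cases}
c\,(1-|x|^2)^{\frac{s-n}{2}}\,dx\ \text{ on } B^n & \text{if } n<s+2,\\
\text{the uniform measure on }\partial B^n & \text{if } n=s+2.
\end{cases}
\]
An \emph{$n$-dimensional ellipsoid} is a set $E=T(B^n)$ with $T:\R^n\to\R^d$ affine and injective, and we write $\mu_s^E=T_\#\mu_{s,n}$. By the classical results of P\'olya--Szeg\H{o} and Riesz \cite{PS,Landkof}, the minimizer on $B^d$ for $\Phi\equiv1$ is $\mu_{s,d}$ if $s\ge d-2$, and it is the uniform probability measure $\sigma$ on $\sph^{d-1}$ if $s\le d-2$.

Mora, Rondi, Scardia and Tolotti \cite[Theorem~1.1]{MRST} proved that $\mu^E_W=\mu_s^E$ for every admissible $W$, provided that $E$ is a $d$-dimensional ellipsoid and $s\ge d-2$. For each $s<d-2$ they gave an admissible kernel for which $\sigma$ is not optimal on the ball. Our main result classifies the confining sets and the exponents for which the anisotropy has no effect.

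\begin{teo}\label{thm:main}
Let $d\ge2$, $0<s<d$, and let $K\subset\R^d$ be a compact set of positive capacity. If $s\le2$, assume in addition that
\begin{equation}\tag{H}\label{H}
\dim_{\mathcal H}K>2,\quad\text{or}\quad s<2 \text{ and $K$ contains a two-dimensional $C^1$ surface.}
\end{equation}
Then the following are equivalent:
\begin{enumerate}[(a)]
\item $\mu_W^K$ is the same for all admissible kernels $W$;
\item $\mu_W^K$ is the same for all the kernels $W(x)=|Ax|^{-s}$, $A\in GL(d)$;
\item there is an $n$-dimensional ellipsoid $E$, with $s<n\le s+2$, such that $\supp\mu_s^E\subset K$ and $K\setminus E$ has zero capacity.
\end{enumerate}
In this case the common minimizer is $\mu_s^E$.
\end{teo}

The theorem of \cite{MRST} is the implication (c)$\Rightarrow$(a) for $K=E$ and $n=d$. The converse requires no smoothness, convexity or connectedness of $K$. Condition \eqref{H} holds whenever $K$ has an interior point, and then (c) forces $n=d$, hence $s\ge d-2$. In the range $s\ge d-2$ of \cite{MRST}, no condition at all is needed when $d\ge5$.

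Condition \eqref{H} cannot simply be dropped: for $s<1$, two disjoint segments on a line satisfy (a) but not (c). We do not know whether, for $s\le 2$, there are exceptions whose minimizer is not carried by a line.

We next fix an ellipsoid and ask which kernels preserve the isotropic minimizer.

\begin{teo}\label{thm:kernels}
Let $E=MB^d$ with $M\in GL(d)$, and let $W$ be as in \eqref{eq:W}.
\begin{enumerate}[(i)]
\item If $s\ge d-2$, then $\mu_s^E$ minimizes $I_W$ on $\prob(E)$ if and only if $W$ is admissible.
\item Let $p:=d-2-s>0$, let $W$ be admissible, and let $\sum_j\phi_{j}$ be the expansion of $W\circ M$ on $\sph^{d-1}$ in spherical harmonics. If $p$ is not an even integer, then $\mu_W^E=M_\#\sigma$ if and only if $W$ is a multiple of $|M^{-1}x|^{-s}$. If $p$ is an even integer, then $\mu_W^E=M_\#\sigma$ if and only if $\phi_2=\phi_4=\dots=\phi_p=0$.
\end{enumerate}
\end{teo}

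Thus, below the Coulomb exponent, every non-constant admissible profile changes the minimizer on the ball, except when $s=d-4,d-6,\dots$. At these exponents the conclusion of \cite{MRST} survives for a class of profiles of finite codimension.

One could still expect the sub-Coulombic minimizer to lie on $\partial E$, as it does for isotropic kernels and for all admissible Coulomb kernels. This is false throughout the range.

\begin{teo}\label{thm:interior}
Let $d\ge3$, $0<s<d-2$, and let $E$ be a $d$-dimensional ellipsoid. There is a kernel $W$, with $\Phi$ and $\Psi$ smooth and strictly positive, such that $\mu_W^E$ gives positive mass to the interior of $E$.
\end{teo}

Consequently $s=d-2$ is the only exponent in $(0,d)$ for which the minimizer is supported on $\partial E$ for all admissible kernels.

Anisotropic energies have mostly been studied with a quadratic attraction in place of the walls, see \cite{CS,MMRSV,FMMRSV}. Theorem~\ref{thm:main} is closer in spirit to the weak Eshelby conjecture, proved in \cite{KM,Liu}, which characterizes ellipsoids among connected Lipschitz inclusions by the uniformity of their interior fields. In the Newtonian case, the recent preprint \cite{Ineq} characterizes the equilibrium measures of ellipsoids in a different way, as the equality cases of an inequality. For characterizations of balls and ellipsoids by Radon transforms we refer to \cite{IP,Boman2}.

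Our starting point is to write $I_W$ as an average of energies of one-dimensional projections, an idea used by Carrillo and Shu \cite{CS}. It gives (c)$\Rightarrow$(a) in a few lines. For the converse we project onto planes and study the set of lines near which the one-dimensional potentials are not constant. We show that any such line can be turned continuously within this set, and that it sweeps no mass while turning. Here we use the analytic wave front set, as Boman and Quinto \cite{BQ} did for support theorems. For Theorem~\ref{thm:interior} we concentrate $\Psi$ near a cone of directions along which the projections of all measures on the sphere obey a linear relation that interior mass can violate.

Section~\ref{sec:prelim} collects the tools. Theorem~\ref{thm:main} and Theorem~\ref{thm:kernels}(i) are proved in Section~\ref{sec:rigid}. Theorem~\ref{thm:kernels}(ii) and Theorem~\ref{thm:interior} are proved in Section~\ref{sec:sub}.

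\section{Preliminary results}\label{sec:prelim}

For a unit vector $\omega$ we write $\pi_\omega\mu$ for the push-forward of $\mu$ by $x\mapsto x\cdot\omega$, so that $\widehat{\pi_\omega\mu}(r)=\widehat\mu(r\omega)$, where $\widehat\mu(\xi)=\int e^{-ix\cdot\xi}d\mu$. For $s>0$ let $\nu_s$ be the probability measure $c(1-t^2)^{(s-1)/2}dt$ on $[-1,1]$. Its variance is $1/(s+2)$, and integration over slices gives $\pi_\omega\mu_{s,n}=\nu_s$ for every $\omega\in\sph^{n-1}$.

\subsection{Gegenbauer polynomials}
Let $d\ge3$ and let $C_j$ be the Gegenbauer polynomial of degree $j$ and parameter $(d-2)/2$, normalized by $C_j(1)=1$. For a spherical harmonic $Y$ of degree $j$, and for $x=(x_1,\tilde x)\in\sph^{d-1}$, the formulas of Funk--Hecke and Laplace read
\begin{equation}\label{eq:FH}
\pi_\omega(Y\sigma)=Y(\omega)\,C_j\,\nu_{d-2},\qquad
C_j(x_1)=\int_{\sph^{d-2}}(x_1+i\,\tilde x\cdot v)^j\,dv,
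\end{equation}
where $dv$ has mass one. If $p=d-2-s>0$ and $j\ge1$, then
\begin{align}
\int C_{2j}\,d\nu_s&=c_j\,p(p+2)\cdots(p+2j-2),\label{eq:G1}\\
\int |t|^pC_{2j}\,d\nu_{d-2}&=c_j'\,p(p-2)\cdots(p-2j+2),\label{eq:G2}
\end{align}
with $c_j,c_j'>0$ depending also on $d$ and $s$. The first identity is Gegenbauer's connection formula. The second follows from Rodrigues' formula and analytic continuation in $p$. See \cite[Chapters 6, 7 and 9]{AAR}.

\subsection{The energy in Fourier variables}
For real, compactly supported distributions on $\R$ we set
\[
\E(a,b)=\frac1{2\pi}\int_\R|r|^{s-1}\,\widehat a(r)\overline{\widehat b(r)}\,dr,\qquad \E(a)=\E(a,a).
\]
If $k$ is the even homogeneous distribution with $\widehat k=|r|^{s-1}$, then $\E(a,\varphi)=\langle k*a,\varphi\rangle$ for test functions $\varphi$. On distributions supported in a fixed compact interval, $\E^{1/2}$ is equivalent to the norm of $H^{(s-1)/2}(\R)$. Those with finite energy and support in $[-1,1]$ form a Hilbert space $X$. Contracting and mollifying shows that $C_c^\infty(-1,1)$ is dense in $X$.

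Let $I_W(\mu,\lambda)$ be the bilinear form associated with $I_W$. Plancherel's theorem in polar coordinates gives
\begin{equation}\label{eq:slice}
I_W(\mu,\lambda)=c_d\int_{\sph^{d-1}}\Psi(\omega)\,\E(\pi_\omega\mu,\pi_\omega\lambda)\,d\sigma(\omega),\qquad c_d>0.
\end{equation}
This holds for compactly supported signed measures whose total variations have finite energy, with no sign condition on $\Phi$ or $\Psi$. Indeed, one may mollify and use dominated convergence, since the mollified kernels are bounded by $C|x|^{-s}$. A positive compactly supported measure has finite energy exactly when $\int\E(\pi_\omega\mu)\,d\sigma<\infty$.

Every smooth even $\Psi$ comes from a smooth even $\Phi$, which may change sign. The kernel $|Ax|^{-s}$ is admissible, with $\Psi(\omega)$ a positive multiple of $|A^{-T}\omega|^{s-d}$. All our conditions on $W$ are preserved by $W\mapsto W\circ M$, so it suffices to prove Theorems~\ref{thm:kernels} and~\ref{thm:interior} for $E=B^d$.

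\begin{lemma}\label{lem:1d}
Let $s>0$. Then $\nu_s\in X$ and $\E(\nu_s,a)=\E(\nu_s)\langle a,1\rangle$ for all $a\in X$. In particular $\nu_s$ minimizes $\E$ on $\prob([-1,1])$. Conversely, if $a\in X$ and $k*a$ is constant in $(-1,1)$, then $a=\langle a,1\rangle\nu_s$.
\end{lemma}

\begin{proof}
We have $\nu_s\in X$ because $\widehat{\nu_s}(r)=O(|r|^{-(s+1)/2})$. Let $\varphi\in C_c^\infty(-1,1)$ have zero mean. The quantity $\E((1-t^2)_+^{(s-1)/2},\varphi)$ extends holomorphically to $\Re s>0$. It vanishes for $0<s<1$, where $k=c|t|^{-s}$ and $\nu_s$ is the equilibrium measure of $[-1,1]$. Hence $k*\nu_s$ is constant in $(-1,1)$ for every $s>0$, and the first claim follows by density. If $k*a$ is also constant in $(-1,1)$, then both $a$ and $\nu_s$ are orthogonal to every element of $X$ with zero mass. So $a-\langle a,1\rangle\nu_s$ is orthogonal to itself.
\end{proof}

\subsection{The analytic wave front set}
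We use the following properties of the analytic wave front set $\WF$, which contains the $C^\infty$ wave front set.
\begin{enumerate}[(W1)]
\item Let $f$ be real analytic near $z_0\in\supp u$, with $df(z_0)\ne0$. If $f|_{\supp u}$ has a local extremum at $z_0$, then $(z_0,\pm df(z_0))\in\WF(u)$ \cite[Theorem~8.5.6]{Hor}.
\item Under the same assumptions, if $(z_0,\zeta)\in\WF(u)$, then $(z_0,\zeta+\tau\,df(z_0))\in\WF(u)$ for every $\tau\in\R$ for which this covector is non-zero. This is Kashiwara's watermelon theorem, see \cite[Section~9.6]{Hor} and \cite[Section~1.2]{DKSU}.
\item Let $u(\vt,t)$ be defined near $\{\vt_0\}\times J$, with $J$ an open interval, and suppose that $\WF(u)$ contains no multiple of $d\vt$. If $\partial_\vt^ju(\vt_0,\cdot)=0$ in $J$ for all $j\ge0$, then $u=0$ near $\{\vt_0\}\times J$. This is Boman's local vanishing theorem \cite{Boman1}.
\item Let $\mathcal N$ be an operator whose Schwartz kernel $N(z,x)$ has no covector of the form $(\zeta,0)$ or $(0,\xi)$ in $\WF(N)$. If $v$ has compact support and $(z,\zeta)\in\WF(\mathcal Nv)$, then $(z,x;\zeta,-\xi)\in\WF(N)$ for some $(x,\xi)\in\WF(v)$ \cite[Theorem~8.5.5]{Hor}.
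\item Let $\widehat V$ be locally integrable, homogeneous, and real analytic off the origin. If $v$ has compact support, $(x,\xi)\in\WF(v)$ and $\widehat V(\xi)\ne0$, then $(x,\xi)\in\WF(V*v)$ \cite[Theorem~8.6.15]{Hor}.
\end{enumerate}

\subsection{The Euler--Lagrange conditions}
For admissible $W$, the minimizer $\mu=\mu_W^K$ is the only element of $\prob(K)$ such that, for some constant $C$,
\begin{equation}\tag{EL}\label{EL}
W*\mu=C\quad\mu\text{-a.e.},\qquad W*\mu\ge C\quad\text{on $K$, up to a set of zero capacity},
\end{equation}
see \cite[Theorem~2.1]{MRST}. If $W=|x|^{-s}$ and $d-2\le s<d$, Frostman's maximum principle gives in addition $W*\mu\le C$ everywhere \cite{Landkof}.

\section{Characterization of the confining sets}\label{sec:rigid}

The core of Theorem~\ref{thm:main} is a statement in the plane, in which $s>0$ is arbitrary. Let $\mu$ be a probability measure supported in $\{|x|\le R\}\subset\R^2$. For $\vt\in\R$ we write $\omega=\omega(\vt)=(\cos\vt,\sin\vt)$, $\omega^\perp=(-\sin\vt,\cos\vt)$ and $\pi_\vt=\pi_{\omega(\vt)}$. We define
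\[
u(\vt,t)=(k'*\pi_\vt\mu)(t),\qquad Z=\supp u\subset\R^2,\qquad \ell(\vt,t)=\{x:\ x\cdot\omega(\vt)=t\}.
\]
The distribution $u$ is a $C^\infty$ function of $\vt$ with values in $\mathcal D'(\R)$, and
\begin{equation}\label{eq:sym}
u(\vt+\pi,-t)=-u(\vt,t).
\end{equation}
The first lemma is the usual microlocal correspondence for the Radon transform, cf.\ \cite{BQ}.

\begin{lemma}\label{lem:WF}
We have $(\vt,t;\eta,\tau)\in\WF(u)$ if and only if $\tau\ne0$ and $(x,\tau\omega)\in\WF(\mu)$, where $x=t\omega-(\eta/\tau)\omega^\perp$. In particular, $|\eta|\le R|\tau|$ on $\WF(u)$.
\end{lemma}

\begin{proof}
The kernels $k'(t-x\cdot\omega)$ and $\delta(t-x\cdot\omega)$ are pull-backs of distributions on $\R$ that are analytic off the origin. Hence their analytic wave front sets lie in the conormal bundle of $\{t=x\cdot\omega\}$, which is spanned by $dt-x\cdot\omega^\perp d\vt-\omega\cdot dx$. Property (W4) for the first kernel gives the ``only if'' part.

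Conversely, Fourier inversion shows that
\[
\int_0^{2\pi}\omega\,u(\vt,x\cdot\omega)\,d\vt=(V*\mu)(x),\qquad\widehat V(\xi)=4\pi i\,\xi|\xi|^{s-2},
\]
in the sense of distributions. If $(x,\tau\omega)\in\WF(\mu)$, then by (W5) it belongs to the analytic wave front set of a component of $V*\mu$. We apply (W4) to the second kernel, after cutting off $u$ for large $|t|$. It follows that $\WF(u)$ contains $(\vt,t;\eta,\tau)$ or $(\vt+\pi,-t;\eta,-\tau)$, and by \eqref{eq:sym} it contains both.
\end{proof}

\begin{lemma}\label{lem:graph}
Every point of $Z$ lies on the graph of an $R$-Lipschitz function $\beta:\R\to\R$ whose whole graph is contained in $Z$.
\end{lemma}

\begin{proof}
Let $(\vt_0,t_0)\in Z$ and $\delta,\eps>0$. The function $f=R(\vt-\vt_0)-\sqrt{(t-t_0)^2+\eps^2}$ attains its maximum on $Z\cap\{\vt\le\vt_0+\delta\}$, and this maximum is at least $-\eps$. Since $df=(R,\tau)$ with $|\tau|<1$, (W1) and Lemma~\ref{lem:WF} force the maximum point to have $\vt=\vt_0+\delta$. Letting $\eps\to0$ we find $(\vt_0+\delta,t)\in Z$ with $|t-t_0|\le R\delta$. The same holds at $\vt_0-\delta$. By iteration we obtain a piecewise affine $R$-Lipschitz function through $(\vt_0,t_0)$ with nodes in $Z$. We conclude by letting $\delta\to0$ and using the Arzel\`a--Ascoli theorem.
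\end{proof}

\begin{lemma}\label{lem:sweep}
Let $\kappa$ be a positive measure with compact support in $\R^2$, and let $\beta$ be Lipschitz on an open interval $J$. Assume that $\int_J\|\pi_\vt\kappa\|_{C^{0,\delta}}\,d\vt<\infty$ for some $\delta>0$, and that $\pi_\vt\kappa$ vanishes at $\beta(\vt)$ for a.e.\ $\vt\in J$. Then $D=\bigcup_{\vt\in J}\ell(\vt,\beta(\vt))$ satisfies $\kappa(D)=0$.
\end{lemma}

\begin{proof}
For $x\in\supp\kappa$ the functions $f_x(\vt)=x\cdot\omega(\vt)-\beta(\vt)$ have a common Lipschitz constant $L$. If also $x\in D$, then $f_x$ has a zero in $J$, so $|\{\vt\in J:|f_x|<\eps\}|\ge\eps/L$ for small $\eps$. By Fatou's lemma and Fubini's theorem,
\[
\frac{\kappa(D)}L\le\liminf_{\eps\to0}\frac1\eps\int_J\int_{\beta(\vt)-\eps}^{\beta(\vt)+\eps}\pi_\vt\kappa(t)\,dt\,d\vt\le\liminf_{\eps\to0}C\eps^\delta=0.\qedhere
\]
\end{proof}

We can now prove the planar result. Recall that, for every real $q$ and for distributions $\kappa$ supported in a fixed disc,
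\begin{equation}\label{eq:sob}
\int_0^{2\pi}\|\pi_\vt\kappa\|_{H^{(q-1)/2}(\R)}^2\,d\vt\simeq\|\kappa\|^2_{H^{q/2-1}(\R^2)},
\end{equation}
see \cite[Section~II.5]{Nat}.

\begin{teo}\label{thm:planar}
Let $s>0$, $q>2$ and $q\ge s$. Let $\mu\in H^{s/2-1}(\R^2)$ and $\lambda\in H^{q/2-1}(\R^2)$ be compactly supported probability measures. Assume that, for $\kappa\in\{\mu,\lambda\}$ and every polynomial $h$,
\begin{equation}\label{eq:dirEL}
\E(\pi_\vt\mu,\pi_\vt(h\kappa))=\E(\pi_\vt\mu)\int h\,d\kappa\qquad\text{for a.e. }\vt.
\end{equation}
Then $\pi_\vt\mu$ is an affine image of $\nu_s$ for a.e.\ $\vt$.
\end{teo}

\begin{proof}
Polynomials are dense in $C^\infty(\R^2)$, so by \eqref{eq:sob} the identity \eqref{eq:dirEL} holds for every smooth $h$. In particular it holds for $\kappa=\chi\mu$ with $\chi$ smooth.

\emph{Step 1.} Let $\kappa=\lambda$ or $\kappa=\chi\mu$. We claim that, for a.e.\ $\vt$ such that $\pi_\vt\kappa\in H^{(q-1)/2}$,
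\begin{equation}\label{eq:vanish}
\pi_\vt\kappa(t)=0\qquad\text{whenever }(\vt,t)\in Z.
\end{equation}
For a.e.\ $\vt$, \eqref{eq:dirEL} holds for all monomials, hence for $h(x)=P(x\cdot\omega)$ with $P$ any polynomial. For such $h$ we have $\pi_\vt(h\kappa)=P\pi_\vt\kappa$. Since $q>2$, the space $H^{(q-1)/2}(\R)$ is an algebra of H\"older functions. If $\varphi$ is a test function supported in $\{\pi_\vt\kappa\ne0\}$, then $\varphi/\pi_\vt\kappa$ belongs to this algebra and can be approximated by polynomials on bounded intervals. So $\varphi$ is a limit of functions $P\pi_\vt\kappa$ in $H^{(q-1)/2}\subset H^{(s-1)/2}$, and $\E(\pi_\vt\mu,\varphi)=\E(\pi_\vt\mu)\int\varphi$. This shows that $u(\vt,\cdot)=0$ in $\{\pi_\vt\kappa\ne0\}$.

For an open interval $J$ with rational endpoints let $A_J=\{\vt:u(\vt,\cdot)=0\text{ in }J\}$. If $\vt_0$ is a non-isolated point of $A_J$, then Rolle's theorem gives $\partial_\vt^ju(\vt_0,\cdot)=0$ in $J$ for all $j$. By Lemma~\ref{lem:WF} and (W3), the segment $\{\vt_0\}\times J$ does not meet $Z$. The sets $A_J$ have only countably many isolated points in total, and \eqref{eq:vanish} follows.

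\emph{Step 2.} We show that no line $\ell(\vt_0,t_0)$ with $(\vt_0,t_0)\in Z$ has positive $\lambda$-mass on both of its open sides. Let $\beta$ be given by Lemma~\ref{lem:graph}. By \eqref{eq:sob}, Step~1 and Lemma~\ref{lem:sweep}, for $\lambda$-a.e.\ $x$ the function $x\cdot\omega(\vt)-\beta(\vt)$ never vanishes. If both sides had positive mass, there would be points $x,y$ with $x\cdot\omega(\vt)<\beta(\vt)<y\cdot\omega(\vt)$ for all $\vt$. This is impossible, since $\omega(\vt+\pi)=-\omega(\vt)$.

We now place the origin at the barycenter of $\lambda$. Since $\lambda\in L^2$, every line through the origin has $\lambda$-mass on both sides. Therefore
\begin{equation}\label{eq:origin}
Z\cap\{t=0\}=\emptyset.
\end{equation}

\emph{Step 3.} Let $S=\supp\mu$ and $\rho(\vt)=\max_{x\in S}x\cdot\omega(\vt)$. We show that $Z$ does not meet $\{0<t<\rho(\vt)\}$. Suppose that it does. By Lemma~\ref{lem:graph} and \eqref{eq:origin}, the function
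\[
\beta(\vt)=\min\{t>0:(\vt,t)\in Z\}
\]
is well defined and Lipschitz on $\R$, and $\beta<\rho$ on some open interval. In that interval there is a point $\vt_0$ at which a quadratic polynomial $P$ touches $\beta$ from below. Put $z_0=(\vt_0,\beta(\vt_0))$, $\omega_0=\omega(\vt_0)$ and $\ell_0=\ell(z_0)$.

The function $t-P(\vt)$ has a local minimum on $Z$ at $z_0$. Since $\WF(u)$ contains no covector with $\tau=0$, property (W2) implies that
\begin{equation}\label{eq:melon}
\text{every covector of $\WF(u)$ at $z_0$ is parallel to $(-P'(\vt_0),1)$.}
\end{equation}

Next, $S\cap\ell_0$ has at least two points. To see this, consider $g(x)=x\cdot\omega_0^\perp/x\cdot\omega_0$ on the compact set $S\cap\{x\cdot\omega_0\ge\beta(\vt_0)\}$, which contains a point off $\ell_0$. The gradient $\nabla g(x)$ is non-zero and orthogonal to $x$. By (W1) and Lemma~\ref{lem:WF}, an extremum of $g$ off $\ell_0$ would contradict \eqref{eq:origin}. So $g$ is not constant, and its maximum and minimum are attained at two different points of $\ell_0$.

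We can thus choose $y\in S\cap\ell_0$ with $y\cdot\omega_0^\perp\ne P'(\vt_0)$. By \eqref{eq:melon} and Lemma~\ref{lem:WF}, $(y,\pm\omega_0)\notin\WF(\mu)$. Hence there is a smooth $\chi\ge0$ with $\chi(y)>0$ such that $\widehat{\chi\mu}$ decays rapidly in a conic neighborhood of $\pm\omega_0$. Then $\pi_\vt(\chi\mu)$ is bounded in every Sobolev space for $\vt$ in a small open interval $J\ni\vt_0$. By Step~1 and Lemma~\ref{lem:sweep},
\begin{equation}\label{eq:null}
(\chi\mu)(D)=0,\qquad D=\bigcup_{\vt\in J}\ell(\vt,\beta(\vt)).
\end{equation}

On the other hand, $y\cdot\omega(\vt)-\beta(\vt)$ changes sign in $J$. It takes negative values because near $\vt_0$ it lies below $y\cdot\omega(\vt)-P(\vt)$, which has a simple zero at $\vt_0$. If it took no positive value, then $t-y\cdot\omega(\vt)$ would have a local minimum on $Z$ at $z_0$, and (W1) would contradict \eqref{eq:melon}. The change of sign persists when $y$ is moved slightly, so $D$ is a neighborhood of $y$. This contradicts \eqref{eq:null}, because $y\in S$.

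\emph{Conclusion.} By \eqref{eq:origin}, Step~3 and \eqref{eq:sym}, the potential $k*\pi_\vt\mu$ is constant in the interval $(-\rho(\vt+\pi),\rho(\vt))$, whose closure contains $\supp\pi_\vt\mu$. For a.e.\ $\vt$ we have $\E(\pi_\vt\mu)<\infty$, so the interval is not empty, and Lemma~\ref{lem:1d} applies after rescaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(c)$\Rightarrow$(a). Any $\mu\in\prob(K)$ of finite energy is supported in $E$. For a.e.\ $\omega$ the projection of $E$ is a non-degenerate interval, and $\pi_\omega\mu_s^E$ is the affine image of $\nu_s$ on it. So $\E(\pi_\omega\mu_s^E)\le\E(\pi_\omega\mu)$ by Lemma~\ref{lem:1d}. By \eqref{eq:slice}, $\mu_s^E$ has finite energy and is minimal for every admissible $W$.

The implication (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Let $\mu$ be the common minimizer. Set $m=\max\{2,\lfloor s\rfloor+1\}$, so that $m\le d$ and $m-2\le s<m$. For an $m$-dimensional subspace $V$ let $P_V$ be the orthogonal projection, and let $\mu_V=(P_V)_\#\mu$. By \eqref{eq:slice} and Fubini's theorem, $\mu_V$ has finite energy for a.e.\ $V$.

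Moreover, for a.e.\ $V$ there are $q>2$ with $q\ge s$, and $\lambda\in\prob(P_VK)$, such that
\begin{equation}\label{eq:lambda}
\int_{\sph^{d-1}\cap V}\|\pi_\omega\lambda\|^2_{H^{(q-1)/2}}\,d\omega<\infty.
\end{equation}
If $s>2$, take $q=s$ and $\lambda=\mu_V$. If $s\le2<\dim_{\mathcal H}K$, take $2<q<\dim_{\mathcal H}K$ and project a measure on $K$ of finite Riesz $q$-energy, which exists by Frostman's lemma. In the remaining case of \eqref{H} we have $m=2$ and $P_VK$ has interior points for a.e.\ $V$, so $\lambda$ can be taken smooth.

Fix such a subspace $V$, and let $A\in GL(V)$. By (b), $\mu$ is optimal for the kernels
\[
\big(|AP_Vx|^2+\delta|x-P_Vx|^2\big)^{-s/2},\qquad\delta>0,
\]
which increase to $|AP_Vx|^{-s}$ as $\delta\to0$. Every element of $\prob(P_VK)$ is the projection of an element of $\prob(K)$. By monotone convergence, $\mu_V$ is therefore the minimizer on $P_VK$ for the kernel $|Ax|^{-s}$. Since $m-2\le s<m$, Frostman's maximum principle and \eqref{EL}, applied in the variable $Ax$, show that its potential equals its energy on $P_VK$, up to a set of zero capacity.

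Let $\kappa\in\{\mu_V,\lambda\}$ and let $h$ be a polynomial on $V$. We integrate this potential against $h\kappa$ and use \eqref{eq:slice} in $V$, obtaining
\[
\int_{\sph^{d-1}\cap V}|A^{-T}\omega|^{s-m}\Big(\E(\pi_\omega\mu,\pi_\omega(h\kappa))-\E(\pi_\omega\mu)\int h\,d\kappa\Big)\,d\omega=0.
\]
The weights include $(1+\tau(\omega\cdot e)^2)^{(s-m)/2}$ for $e\in V$ and small $\tau$. Differentiating at $\tau=0$, we see that the bracket is orthogonal to all the functions $(\omega\cdot e)^{2j}$, hence to all even polynomials. It is even and integrable, so it vanishes a.e.

By Fubini's theorem, \eqref{eq:sob} and \eqref{eq:lambda}, the projections of $\mu_V$ and $\lambda$ onto almost every two-dimensional subspace of $V$ satisfy the assumptions of Theorem~\ref{thm:planar}. Letting $V$ vary, we conclude that $\pi_\omega\mu$ is an affine image of $\nu_s$ for a.e.\ $\omega\in\sph^{d-1}$.

Such an image is determined by its mean and its variance. Let $x_0$ be the barycenter of $\mu$, and write its covariance matrix as $(s+2)^{-1}MM^T$, where $M$ is a $d\times n$ matrix of rank $n$. Then
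\[
\widehat\mu(\xi)=e^{-ix_0\cdot\xi}\,\widehat{\nu_s}(|M^T\xi|)
\]
for a.e.\ $\xi$, and for all $\xi$ by continuity. So $\mu$ is the image under $x\mapsto x_0+Mx$ of a measure $\tilde\mu\in\prob(\R^n)$ all of whose projections equal $\nu_s$. It follows that $\supp\tilde\mu\subset B^n$ and
\[
\frac n{s+2}=\int|x|^2\,d\tilde\mu\le1.
\]
Also $n>s$, since $\tilde\mu$ has finite energy. Hence $\tilde\mu=\mu_{s,n}$ and $\mu=\mu_s^E$ with $E=x_0+MB^n$.

It remains to show that $K\setminus E$ has zero capacity. After an affine change of variables we may assume that $E=B^n\times\{0\}$. Let $U=|\cdot|^{-s}*\mu$ and let $C$ be the constant in \eqref{EL} for the isotropic kernel. The maximum principle in $\R^n$ gives $U\le C$ on $E$. If $x\notin E$, its nearest point $\bar x\in E$ is strictly closer than $x$ to every point of $E$. So $U(x)<U(\bar x)\le C$, and the claim follows from \eqref{EL}.
\end{proof}

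\begin{proof}[Proof of Theorem~\ref{thm:kernels}(i)]
Sufficiency is contained in Theorem~\ref{thm:main}. Suppose that $\Psi(\omega_0)<0$. Let $0\le\chi\le1$ be smooth, equal to $1$ near the point $\omega_0\in\partial B^d$, and with small support. Put $\kappa=\chi\mu_{s,d}$, and let $\eta_\eps$ be the translate of $\kappa$ by $-\eps\omega_0$, minus $\kappa$. For small $\eps>0$ we have $\mu_{s,d}+\eta_\eps\in\prob(B^d)$. By Lemma~\ref{lem:1d} and \eqref{eq:slice}, $I_W(\mu_{s,d},\eta_\eps)=0$. Hence
\[
\frac{I_W(\mu_{s,d}+\eta_\eps)-I_W(\mu_{s,d})}{\eps^2}=\frac1{(2\pi)^d}\int\widehat W(\xi)\,|\widehat\kappa(\xi)|^2\,\frac{|e^{i\eps\xi\cdot\omega_0}-1|^2}{\eps^2}\,d\xi.
\]
In local coordinates with $t=1-|x|^2$, the measure $\kappa$ is a smooth function, non-zero at $\omega_0$, times $t_+^{(s-d)/2}$ or $\delta(t)$. Its wave front set is therefore conormal to the sphere, so $\widehat\kappa$ decays rapidly outside a narrow double cone around $\pm\omega_0$ on which $\Psi\le-c<0$. The integral outside this cone stays bounded as $\eps\to0$. The local form also shows that $\kappa\notin H^{1+(s-d)/2}$. By Fatou's lemma the integral over the cone tends to $-\infty$, so $\mu_{s,d}$ is not a minimizer.
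\end{proof}

\section{The effect of the anisotropy for $s<d-2$}\label{sec:sub}

Throughout this section $d\ge3$, $p=d-2-s>0$, and $E=B^d$. We begin with a formula for the potential of a measure on the sphere.

\begin{lemma}\label{lem:chord}
Let $|x|<1$. For $\theta\in\sph^{d-1}$ let $r_\pm>0$ be such that $y_\pm=x\pm r_\pm\theta\in\sph^{d-1}$. Then, for every Borel function $f\ge0$,
\[
(W*f\sigma)(x)=\int\Phi(\theta)\,\frac{r_+^{p+1}f(y_+)+r_-^{p+1}f(y_-)}{r_++r_-}\,d\sigma(\theta).
\]
\end{lemma}

\begin{proof}
The map $\theta\mapsto y_+$ has Jacobian $r_+^{d-1}/(y_+\cdot\theta)=2r_+^{d-1}/(r_++r_-)$, and $W(x-y_+)=r_+^{-s}\Phi(\theta)$. We change variables and then symmetrize under $\theta\mapsto-\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernels}(ii)]
Since $s<d-1$, the potential $W*\sigma$ is continuous. Letting $|x|\to1$ in Lemma~\ref{lem:chord} we find
\[
(W*\sigma)(x)=2^p\int\Phi(\theta)\,|x\cdot\theta|^p\,d\sigma(\theta)\qquad\text{for }|x|=1.
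\]
If $\sigma$ is the minimizer, this function is constant by \eqref{EL}. By \eqref{eq:FH} and \eqref{eq:G2},
\[
p(p-2)\cdots(p-2j+2)\,\phi_{2j}=0\qquad\text{for all }j\ge1.
\]
As $\Phi$ is even, this proves necessity in both cases.

For constant $\Phi$ sufficiency is classical. Let $p$ be even and $\phi_2=\dots=\phi_p=0$. The quotient $(r_+^{p+1}+r_-^{p+1})/(r_++r_-)$ is a symmetric polynomial of degree $p$ in $r_+$ and $-r_-$. Since $r_+-r_-=-2x\cdot\theta$ and $r_+r_-=1-|x|^2$, it is a polynomial of degree at most $p$ in $\theta$. By Lemma~\ref{lem:chord}, $W*\sigma=\phi_0\,|\cdot|^{-s}*\sigma$ in $B^d$. So $\sigma$ satisfies \eqref{EL} for $W$, because it does for the isotropic kernel.
\end{proof}

We now prepare the proof of Theorem~\ref{thm:interior}. Let $m=\lfloor s\rfloor+1$, so that $m-1\le s<m\le d-2$. We write $x=(x',x'')\in\R^m\times\R^{d-m}$ and set $G=O(m)\times O(d-m)$. Let $\mathcal L$ be the set of $\mu\in\prob(B^d)$ whose $x'$-marginal is $\mu_{s,m}$. These are the minimizers on $\prob(B^d)$ of
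\[
I_0(\mu)=\iint|x'-y'|^{-s}\,d\mu(x)\,d\mu(y).
\]
The $x'$-marginal of $\sigma$ has density $c(1-|x'|^2)^{(d-m-2)/2}$. Hence the only $G$-invariant element of $\mathcal L$ supported on the sphere is
\[
\mu_0=c\,|x''|^{-p}\sigma.
\]

\begin{lemma}\label{lem:mu0}
We have $|\widehat{\mu_0}(r\omega)|\le C|r|^{-m/2}$, uniformly for $\omega$ in compact subsets of $\{\omega'\ne0,\ \omega''\ne0\}$. Moreover, if $\omega'\ne0$, then $k*\pi_\omega\mu_0$ is constant in $(-|\omega'|,|\omega'|)$.
\end{lemma}

\begin{proof}
The measure $\mu_0$ is an average of the uniform measures on $\{|x'|=\cos\phi,\ |x''|=\sin\phi\}$, with weight $c\cos^{m-1}\phi\,\sin^{s+1-m}\phi$ on $(0,\pi/2)$. Since $d-m\ge2$, their Fourier transforms are bounded by $C(|\xi'|\cos\phi)^{-(m-1)/2}(|\xi''|\sin\phi)^{-1/2}$. This bound is integrable against the weight, which proves the first claim.

If $x''=0$ and $|x'|<1$, then $|y_\pm''|=r_\pm|\theta''|$ in Lemma~\ref{lem:chord}. Hence
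\[
(W*\mu_0)(x)=c\int\Phi(\theta)|\theta''|^{-p}\,d\sigma(\theta),
\]
which is finite and independent of $x$. Let $\lambda=\chi(x')\,dx'\otimes\delta_0$, where $\chi$ is a test function with zero mean in the interior of $B^m$. Then $|\lambda|$ has finite energy, and $I_W(\mu_0,\lambda)=0$ for every smooth even $\Phi$. By \eqref{eq:slice}, $\E(\pi_\omega\mu_0,\pi_\omega\lambda)=0$ for a.e.\ $\omega$, and by continuity whenever $\omega'\ne0$. Every test function with zero mean in $(-|\omega'|,|\omega'|)$ has the form $\pi_\omega\lambda$, and the second claim follows.
\end{proof}

Let $Q_j$ be the orthogonal polynomials on $[0,1]$ for the distribution of $|x''|^2$ under $\sigma$, normalized by $Q_j(0)=1$. They are rescaled Jacobi polynomials, and so are their derivatives. The function $Q_j(|x''|^2)$ spans the $G$-invariant spherical harmonics of degree $2j$. Applying the rotation field $x_1\partial_d-x_d\partial_1$, we see that
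\[
Y_j(x)=\psi(x)\,Q_j'(|x''|^2),\qquad\psi(x)=x_1x_d,
\]
is a spherical harmonic of degree $2j$ for $j\ge1$.

The smallest zero of $Q_j'$ lies between the first two zeros of $Q_j$, where $Q_j<0$, and it tends to $0$ as $j\to\infty$. We can therefore fix $j_0\ge2$ and $\alpha\in(0,1/100)$ with
\begin{equation}\label{eq:alpha}
Q_{j_0}'(\sin^2\alpha)=0,\qquad Q_{j_0}(\sin^2\alpha)<0.
\end{equation}
Let $\gamma$ be the $G$-invariant probability measure on $\Gamma=\{\omega\in\sph^{d-1}:|\omega''|=\sin\alpha\}$. The measure $\nu=\pi_\omega\mu_0\in X$ is the same for all $\omega\in\Gamma$.

\begin{lemma}\label{lem:res}
We have $\int\psi(\omega)C_{2j_0}(x\cdot\omega)\,d\gamma(\omega)=0$ for all $x\in\sph^{d-1}$. Moreover,
\[
\int C_{2j_0}\,d\nu<0<\int C_{2j_0}\,d\nu_s.
\]
\end{lemma}

\begin{proof}
As a function of $x\in\sph^{d-1}$, the first integral is a spherical harmonic of degree $2j_0$. It equals $\partial_1\partial_d\int P(x\cdot\omega)\,d\gamma$, where $P''=C_{2j_0}$. By $G$-invariance, on the sphere it is $\psi(x)$ times a polynomial in $|x''|^2$. Such functions are spanned by the $Y_j$, so it is a multiple of $Y_{j_0}$. By \eqref{eq:FH}, its scalar product with $Y_{j_0}$ is a multiple of $\int\psi Y_{j_0}\,d\gamma$, which vanishes by \eqref{eq:alpha}. This proves the first claim.

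The function $\omega\mapsto\int C_{2j_0}(x\cdot\omega)\,d\mu_0(x)$ is a $G$-invariant spherical harmonic of degree $2j_0$. For $\omega''=0$ it equals $\int C_{2j_0}\,d\nu_s$, which is positive by \eqref{eq:G1}. Its value on $\Gamma$ is $Q_{j_0}(\sin^2\alpha)$ times this number.
\end{proof}

The next lemma is a unique continuation property.

\begin{lemma}\label{lem:uc}
Let $b\in X$ be even. Assume that $k*b$ is constant in $(-\cos2\alpha,\cos2\alpha)$, and that $\E(b,C_{2j}\nu_{d-2})=0$ for every $j\ge1$ with $Q_j'(\sin^2\alpha)\ne0$. Then $b=\langle b,1\rangle\nu_s$.
\end{lemma}

\begin{proof}
Let $c_0$ be the constant, and for $f\in C^\infty(\sph^{d-1})$ set
\[
\Lambda(f)=\E(b,\pi_{e_1}(f\sigma))-c_0\int f\,d\sigma,
\]
extended linearly to complex-valued $f$. By stationary phase,
\begin{equation}\label{eq:decay}
|\widehat{f\sigma}(\xi)|\le C\|f\|_{C^N}(1+|\xi|)^{-(d-1)/2}
\end{equation}
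for some $N$. So $\Lambda$ is a distribution on the sphere. It is even and supported in $\{|x_1|\ge\cos2\alpha\}$. Let $\chi$ be a cut-off function equal to $1$ near $\{x_1\ge\cos2\alpha\}$ and supported in $\{x_1>\cos3\alpha\}$, and define
\[
F(\zeta)=\Lambda\Big(\chi(x)\int_{\sph^{d-2}}(x_1+i\,\tilde x\cdot v)^\zeta\,dv\Big),\qquad\zeta\in\mathbb C.
\]
On $\supp\chi$ we have $|\log(x_1+i\,\tilde x\cdot v)|\le6\alpha$. Thus $F$ is entire and $|F(\zeta)|\le C(1+|\zeta|)^Ne^{6\alpha|\zeta|}$. By \eqref{eq:FH}, $2F(2j)=\Lambda(C_{2j}(x_1))$.

Consecutive orthogonal polynomials $Q_j'$ and $Q_{j+1}'$ have no common zero. So $F(2j)=0$ for at least one of any two consecutive indices $j\ge1$, and $F$ has at least $R/4-1$ zeros in $\{|\zeta|\le R\}$. If $F\not\equiv0$, Jensen's formula on the disc of radius $eR$ bounds this number by $6e\alpha R+O(\log R)$. Since $6e\alpha<1/4$, we obtain $F\equiv0$.

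Hence $\Lambda$ annihilates all polynomials in $x_1$, and so all smooth functions of $x_1$. In particular $k*b=c_0$ in $(-1,1)$, and Lemma~\ref{lem:1d} applies.
\end{proof}

Our competitors are built from the cone $\mathcal C$ of signed measures
\[
\eta=f\sigma+\varphi\,dx,\qquad f\in C^\infty(\sph^{d-1}),\quad0\le\varphi\in C_c^\infty(\{|x|<\cos2\alpha\}),
\]
whose $x'$-marginal is zero. Every such $\varphi$ occurs, with $f$ a suitable function of $x'$. Since $\mu_0\ge c\sigma$, for each $\eta\in\mathcal C$ we have $\mu_0+\eps\eta\in\mathcal L$ when $\eps>0$ is small. For $0<\eps<1$ we set
\[
J_\eps(\mu,\lambda)=\int(1+\eps\psi(\omega))\,\E(\pi_\omega\mu,\pi_\omega\lambda)\,d\gamma(\omega).
\]

\begin{lemma}\label{lem:VI}
Suppose that $\mu_W^{B^d}$ is supported on the sphere whenever $\Phi$ and $\Psi$ are smooth and strictly positive. Then for each $\eps\in(0,1)$ there is $\mu^\eps\in\mathcal L$, supported on the sphere, such that
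\[
J_\eps(\mu^\eps,\mu^\eps)\le J_\eps(\mu^\eps,\bar\mu)<\infty\qquad\text{for all }\bar\mu\in\mathcal L\cap(\mu_0+\mathcal C).
\]
\end{lemma}

\begin{proof}
Choose smooth even functions $\Psi_i\ge0$, supported in a fixed compact subset of $\{\omega'\ne0,\ \omega''\ne0\}$, such that $c_d\Psi_i\sigma$ converges weakly to $(1+\eps\psi)\gamma$. Let $W_i$ be the corresponding kernels, whose profiles are smooth but may change sign. Let $J^i$ be the right-hand side of \eqref{eq:slice} for $\Psi_i$. The functional $J^i(\mu)=J^i(\mu,\mu)$ is non-negative, and weakly lower semicontinuous by Fatou's lemma.

Fix $i$. For $0<\delta\le1$ let $I_\delta\le I_0$ be the energy of the kernel $(|x'|^2+\delta|x''|^2)^{-s/2}\ge|x|^{-s}$. For $N$ large, independently of $\delta$, the kernel $N(|x'|^2+\delta|x''|^2)^{-s/2}+W_i$ has $\Phi$ and $\Psi$ smooth and strictly positive. Its minimizer $\mu_{N,\delta}$ lies on the sphere by assumption. Comparing with the elements of $\mathcal L$, we get
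\[
NI_\delta(\mu_{N,\delta})+J^i(\mu_{N,\delta})\le N\min I_0+\inf_{\mathcal L}J^i.
\]
Since $I_\delta$ increases to $I_0$ as $\delta\to0$, a weak limit point $\mu_N$ of $\mu_{N,\delta}$ satisfies the same inequality with $I_0$ in place of $I_\delta$. Hence $J^i(\mu_N)\le\inf_{\mathcal L}J^i$, and $I_0(\mu_N)\to\min I_0$ as $N\to\infty$. A weak limit point $\mu^{(i)}$ of $\mu_N$ thus belongs to $\mathcal L$, lies on the sphere, and minimizes $J^i$ on $\mathcal L$. As $\mathcal L$ is convex,
\begin{equation}\label{eq:VIi}
J^i(\mu^{(i)})\le J^i(\mu^{(i)},\bar\mu)\qquad\text{for all }\bar\mu\in\mathcal L.
\end{equation}

Along a subsequence, $\mu^{(i)}$ converges weakly to some $\mu^\eps\in\mathcal L$ supported on the sphere, and the Fourier transforms converge locally uniformly. If $\bar\mu\in\mu_0+\mathcal C$, then $|\widehat{\bar\mu}(r\omega)|\le C|r|^{-m/2}$ on the supports of the $\Psi_i$, by Lemma~\ref{lem:mu0} and \eqref{eq:decay}. Since $m>s$, the sequence $J^i(\mu^{(i)})\le J^i(\mu_0)$ is bounded. By the Cauchy--Schwarz inequality, the frequencies $|r|>R$ contribute $O(R^{(s-m)/2})$ to the right-hand side of \eqref{eq:VIi}, uniformly in $i$. So the right-hand side converges to $J_\eps(\mu^\eps,\bar\mu)$. Truncating the frequencies also shows that the lower limit of the left-hand side is at least $J_\eps(\mu^\eps,\mu^\eps)$.
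\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interior}]
Suppose that the theorem is false, and let $\mu^\eps$ be given by Lemma~\ref{lem:VI}. We work in the Hilbert space $\mathcal H=L^2(\gamma;X)$, with scalar product $(\cdot,\cdot)$. A measure $\eta$ is identified with the function $\omega\mapsto\pi_\omega\eta$, so that $\mu_0$ becomes the constant $\nu$.

Let $a^\eps=(\mu^\eps-\mu_0)/\eps\in\mathcal H$. Then
\begin{equation}\label{eq:constraints}
\int a^\eps\,d\gamma=0,\qquad\langle a^\eps(\omega),1\rangle=0,\qquad\int\psi(\omega)\langle a^\eps(\omega),C_{2j_0}\rangle\,d\gamma(\omega)=0.
\end{equation}
The first identity holds because the $G$-average of $\mu^\eps$ is $\mu_0$. The last follows from Lemma~\ref{lem:res}, since both measures lie on the sphere.

Next, $(\nu,\eta)=0$ for all $\eta\in\mathcal C$. Indeed, the $G$-average $\bar\eta$ of $\eta$ has zero $x'$-marginal, so its support is contained in $B^d\cap\{|x'|<\cos2\alpha\}$. On this set $|x\cdot\omega|<\cos\alpha=|\omega'|$ for $\omega\in\Gamma$. As $\bar\eta$ has zero mass, Lemma~\ref{lem:mu0} gives $(\nu,\eta)=\E(\nu,\pi_\omega\bar\eta)=0$. By \eqref{eq:constraints} we also have $(\nu,a^\eps)=0$.

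We apply Lemma~\ref{lem:VI} with $\bar\mu=\mu_0+\eps\eta$ and divide by $\eps^2$. For each $\eta\in\mathcal C$ and all small $\eps$ we obtain
\begin{equation}\label{eq:VI}
\big(\psi\nu+(1+\eps\psi)a^\eps,\ \eta-a^\eps\big)\ge0.
\end{equation}
The choice $\eta=0$ shows that $a^\eps$ is bounded in $\mathcal H$. Let $a$ be a weak limit point as $\eps\to0$; it also satisfies \eqref{eq:constraints}. Put $w=\psi\nu+a$. By \eqref{eq:VI}, $(w,\eta)$ is bounded below on the cone $\mathcal C$, hence non-negative there. The continuous function $g\mapsto(w,g_\#\eta)$ on $G$ is thus non-negative, and it has zero mean because $\int w\,d\gamma=0$. So it vanishes, and
\begin{equation}\label{eq:orth}
(w,\eta)=0\qquad\text{for all }\eta\in\mathcal C-\mathcal C.
\end{equation}

Let $b=\int\psi w\,d\gamma\in X$. It is even, since $w(-\omega)$ is the reflection of $w(\omega)$. We use \eqref{eq:orth} for two families of measures, which are odd in $x_d$ and so have zero $x'$-marginal. First, $\eta=Y_j\sigma$ gives, by \eqref{eq:FH},
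\[
Q_j'(\sin^2\alpha)\,\E(b,C_{2j}\nu_{d-2})=0\qquad\text{for all }j\ge1.
\]
Second, take $\eta=\partial_1\partial_d\chi\,dx$, with $\chi$ a radial test function in $\{|x|<\cos2\alpha\}$. Then $\pi_\omega\eta=\psi(\omega)(\pi_{e_1}\chi)''$, so $\E(b,(\pi_{e_1}\chi)'')=0$. By the Paley--Wiener theorem, $\pi_{e_1}\chi$ can be any even test function in $(-\cos2\alpha,\cos2\alpha)$. Hence the even distribution $k*b$ is constant in this interval.

Lemma~\ref{lem:uc} now gives $b=\langle b,1\rangle\nu_s$. On the other hand, by \eqref{eq:constraints},
\[
\langle b,1\rangle=\int\psi^2\,d\gamma>0,\qquad\langle b,C_{2j_0}\rangle=\int\psi^2\,d\gamma\int C_{2j_0}\,d\nu.
\]
Therefore $\int C_{2j_0}\,d\nu=\int C_{2j_0}\,d\nu_s$, which contradicts Lemma~\ref{lem:res}.
\end{proof}

\end{document}
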